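# Weak local rules for cut-and-project tilings are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernique and Sablik proved that a slope can be enforced by colored local rules exactly when it is computable. The corresponding problem without colors goes back to Levitov (1988), and an effective algebraic criterion has been sought since. We prove that none exists: it is undecidable whether a canonical cut-and-project tiling with algebraic slope has weak local rules. The obstruction is Diophantine. For example, there is a slope that has weak local rules if and only if $\sqrt[3]2$ has bounded partial quotients. We also prove, in every dimension and codimension, that a slope determined by its subperiods has weak local rules. In dimension two we determine exactly when local patterns force planarity.

## 1. Introduction

### Setting

Let $E\subset\mathbb R^n$ be a linear subspace of dimension $d$, with $2\le d<n$. We assume that it is *nondegenerate*: no Grassmann coordinate vanishes. Let $\pi$ be the orthogonal projection onto $E$.

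A *tiling* is a face-to-face tiling of $E$ by translates of the parallelotopes spanned by $d$ of the vectors $\pi e_j$. Up to translation, a tiling $T$ is the projection of its *lift*, a surface made of unit $d$-faces of $\mathbb Z^n$ with vertex set $V(T)$. The tiling is *planar with slope $E'$* if its lift stays at bounded distance from the $d$-plane $E'$.

Let $I$ range over the sets of $d+1$ coordinates. Write $\pi_I$ for the projection onto $\mathbb R^I$, and $\ell_I$ for the nonzero linear form, unique up to scale, that is supported on $I$ and vanishes on $E$. A point $\gamma$ is *regular* if $\ell_I(z-\gamma)\ne0$ for all $I$ and all $z\in\mathbb Z^n$. The unit $d$-faces contained in $E+\gamma+[0,1]^n$ then form the lift of the *canonical tiling* $T_\gamma$.

A tiling is *$r$-legal* if it coincides, on each ball of radius $r$, with some translate of $T_\gamma$. Following [Lev, BF1], $T_\gamma$ *has weak local rules* if, for some $r$, all $r$-legal tilings have lifts at uniformly bounded distance from $E$.

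Let $H$ be the smallest rational subspace containing $E$. The slope is *generic* if $H=\mathbb R^n$. In that case all $T_\gamma$ have the same patches, so having weak local rules is a property of $E$, and it agrees with the definition in [FS2].

A *subperiod* is an integer vector in some $\pi_I(E)$. Put
$$R_I=\operatorname{span}(\mathbb Z^n\cap\ker\ell_I),\qquad L_I=E\cap R_I .$$
Then $R_I=\ker\pi_I\oplus L_I$ and $E+R_I=\ker\ell_I$. The annihilator $Q_I$ of $R_I$ is the smallest rational space of forms containing $\ell_I$. Define
$$\Sigma(E)=\{d\text{-planes }E'\subset H:\ \dim(E'\cap R_I)\ge\dim L_I\text{ for all }I\}.$$
The condition for $I$ says that a nonzero form in $Q_I$ vanishes on $E'$. Near $E$, the set $\Sigma(E)$ consists of the planes in $H$ that have all the subperiods of $E$.

### Previous results

With colored tiles, a slope can be enforced if and only if it is computable [FS1, FS2]. Without colors, the following was known.

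* Weak local rules exist for many quadratic slopes and for the icosahedral tiling (Levitov [Lev]), and for $N$-fold tilings with $4\nmid N$ (Socolar [So]). They do not exist for the aperiodic $4p$-fold tilings [Bu, BF2].
* A slope with weak local rules is algebraic (Le [Le]).
* An irrational $2$-plane in $\mathbb R^4$ has weak local rules if and only if it is determined by its subperiods (Bédaride and Fernique [BF1, BF3]). This condition is decidable.
* There is an effective criterion in all dimensions if the competing tilings are *assumed* to be canonical with generic slope [BF4].

Reducing the general problem to a system of equations is stated as a goal in [BF1]. The problem is listed as open in [FS2, BF4], and [BF4] also asks when patterns force planarity.

### New results

We consider two classes of canonical tilings with algebraic $E$ and $\gamma$:

* **(I)** rhombus tilings of the plane ($d=2$) with no period;
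* **(II)** tilings with generic slope, of arbitrary dimension.

**Theorem A.** *In each of the classes (I) and (II), it is undecidable whether a tiling has weak local rules. The problem is $\Sigma^0_2$-hard, so neither the positive nor the negative instances are recursively enumerable.*

This comes from an exact description for a large family of slopes. A *Diophantine germ* consists of:

* a closed semialgebraic set $Z$ defined over the real algebraic numbers;
* an algebraic point $\xi\in Z$;
* finitely many *tests*.

A test is a pair $(t,\eta)$ of coordinate functions such that $t(\xi)$ is positive of degree at least $3$, and $\xi$ is the only zero of $\eta$ on $Z$. An *escape* is a sequence $z_m\to\xi$ in $Z\setminus\{\xi\}$ such that, for every test,
$$t(z_m)\in\mathbb Q\qquad\text{and}\qquad \operatorname{den}(t(z_m))\,\eta(z_m)\to0 .$$
Here $\operatorname{den}$ denotes the denominator.

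**Theorem B.** *From a Diophantine germ one can compute a tiling in class (I) and a tiling in class (II), each of which has weak local rules if and only if there is no escape. Its slope $E$ is isolated in $\Sigma(E)$ if and only if $\xi$ is isolated in $Z$.*

**Corollary C.**

1. *For each positive algebraic $\alpha$ of degree at least $3$, there is a generic slope that has weak local rules if and only if $\alpha$ has bounded partial quotients.*
2. *There is a generic slope that has weak local rules but is not determined by its subperiods. Thus the criterion of [BF3] does not extend.*

*Proof.* For (1), take $Z=\{\eta^2=|t-\alpha|\}$. An escape is a sequence of fractions with $q^2|p/q-\alpha|\to0$. For (2), take $Z=\{\eta^3=t-\sqrt[3]2\}$. Liouville's inequality excludes escapes. ∎

The other half of the criterion of [BF3] does extend. Consider the following condition, which is decidable for algebraic $E$.

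> **(P)** For every $a\in H\setminus E$, the spaces $L_I$ with $\ell_I(a)\neq0$ span $E$.

**Theorem D.**

1. *If (P) holds, then for all large $r$ every $r$-legal tiling has its lift within distance $C$ of an affine $d$-plane. The direction of that plane lies in $\Sigma(E)$ and is within $C/r$ of $E$. The constant $C$ does not depend on $r$.*
2. *If $E$ is isolated in $\Sigma(E)$, then $T_\gamma$ has weak local rules.*
3. *If $d=2$ and (P) fails, there are nonplanar $r$-legal tilings for every $r$.*

**Scope.** Our examples in class (I) lie in proper rational subspaces, as the Penrose slope does, and the choice of $\gamma$ matters. Those in class (II) do not depend on $\gamma$, but they have unbounded dimension and some periodic directions. Decidability for generic slopes of fixed dimension remains open.

## 2. Legal tilings

The letter $C$ denotes varying constants that depend only on $(E,\gamma)$ and, later, on the fixed construction.

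Let $c_I^-,c_I^+\in\{0,1\}^n$ minimize and maximize $\ell_I$. The $\ell_I$ are the facet normals of $E+[0,1]^n$, so for regular $g$,
$$z\in V(T_g)\iff \ell_I(z-c_I^--g)>0>\ell_I(z-c_I^+-g)\quad\text{for all }I.\tag{1}$$
The set $\pi_IV(T_g)$ consists of all points of $\mathbb Z^I$ satisfying the two inequalities for that $I$, since the other coordinates can be found by rounding.

By Kronecker's theorem, $E+(H\cap\mathbb Z^n)$ is dense in $H$. Hence, for regular $g\in\gamma+H$, every finite patch of $T_g$ occurs in $T_\gamma$.

**Lemma 1.** *Let $r$ be large and let $T$ be $r$-legal. After an integer translation of the lift, there are regular points $g_x\in\gamma+H$, for $x\in E$, such that $\pi g_x=x$ and the lifts of $T$ and $T_{g_x}$ agree over $B(x,r)$. Moreover:*

* *(a) $\operatorname{dist}(g_x-g_{x'},E)\le C+C|x-x'|/r$.*
* *(b) $|\ell_I(g_x-g_{x'})|\le C+C\operatorname{dist}(g_x-g_{x'},R_I)/r$.*
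* *(c) There are functions $\sigma_I:\mathbb Z^n\to\{\pm\}$, depending only on $\ell_I(z)$, such that $\sigma_I(z)=\operatorname{sign}\ell_I(z-g_x)$ whenever $|z-g_x|\le r/C$.*

*Proof.* Over $B(x,r)$ the lift agrees with that of $T_{\gamma+k_x}$ for some $k_x\in\mathbb Z^n$. Let $g_x$ be the point of $\gamma+k_x+E$ over $x$. Chaining overlapping balls gives (a). By (a) and nondegeneracy, any two vertices of $T$ satisfy
$$|z-z'|\le C(1+|\pi_J(z-z')|)\quad\text{for every set $J$ of $d$ coordinates.}\tag{2}$$

Let $f$ be an integer form vanishing on $E$. It has a maximum on $V(T_\gamma)$, and this maximum is attained on a relatively dense set. Indeed, the lattice vectors sufficiently close to $E$ are relatively dense along $E$, are killed by $f$, and move a given vertex to a vertex. Comparing maxima on overlapping balls shows that $f(k_x)$ is independent of $x$. Apply this to a basis of such forms and translate by $-k_0$. This gives $g_x\in\gamma+H$.

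Fix finitely many generators $\pm k$ of $\mathbb Z^n\cap R_I$. For each vertex $z$ of $T_{g_x}$ there is a vertex $z''$ with $\pi_Iz''=\pi_I(z\pm k)$, and $|z''-z|\le C$. So for large $r$, the set $\pi_IV(T)$ is invariant under $\pi_I(\mathbb Z^n\cap R_I)$.

Given vertices $z,z'$ of $T$, choose $k\in\mathbb Z^n\cap R_I$ nearest to $z'-z$, and a vertex $z''$ with $\pi_Iz''=\pi_I(z+k)$. Then $\ell_I(z'')=\ell_I(z)$, and (2) gives $|z''-z'|\le C+C\operatorname{dist}(z'-z,R_I)$. Applying (a) to $z''$ and $z'$ proves (b).

For (c), fix $j\in I$ and $e=\pm e_j$ with $\ell_I(e)>0$. Put $\sigma_I(z)=+$ exactly when $\pi_I(z+c_I^--ke)\in\pi_IV(T)$ for some integer $k\ge0$. By the invariance just proved, this depends only on $\ell_I(z)$. For $T_{g_x}$, the same rule gives the sign of $\ell_I(z-g_x)$. By (2) with $J=I\setminus\{j\}$, in either tiling the rule involves only vertices within $C(1+|z-g_x|)$ of $g_x$. ∎

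Let $E_0$ be the span of $E\cap\mathbb Z^n$, and put $\|z\|=\operatorname{dist}(z,E_0)$. Call $I$ *minor* if $L_I=E_0$, and *major* otherwise. Minor sets can be ignored when constructing legal tilings.

**Lemma 2 (gluing).** *For every $r$ there are $R,\delta>0$ with the following property. Let $g_x\in\gamma+H$, for $x\in E$, be regular points with $\pi g_x=x$. Suppose that whenever $\|x-x'\|\le R$:*

* *(i) $\operatorname{dist}(g_x-g_{x'},E)\le\delta$;*
* *(ii) $\ell_I(z-g_x)$ and $\ell_I(z-g_{x'})$ have the same sign for all major $I$ and all $z\in\mathbb Z^n$ with $\|z-g_x\|\le R$.*

*Then some $r$-legal tiling has a lift at bounded distance from $\{g_x\}$.*

*Proof.* Assume that $r$ exceeds the diameters of the tiles, and normalize $|\ell_I|=1$. By (1), there is $\rho$ with the following property. For regular $g$ within distance $1$ of $g_x+E$, the signs of all $\ell_I(z-g)$ on the *window* $\|z-g_x\|\le\rho$ determine $T_g$ over $B(x,2r)$.

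For minor $I$, call $x$ *$I$-critical* if $|\ell_I(z-g_x)|\le\delta$ for some lattice point $z$ in its window. Suppose that $x,x'$ are $I$-critical, with witnesses $z,z'$, and that $\|x-x'\|\le R$. Then
$$|\ell_I(z-z')|\le3\delta,\qquad \|z-z'\|\le R+2\rho+1.$$
The second bound leaves finitely many possibilities for $z-z'$ modulo $E_0$. So if $\delta$ is small in terms of $R$, then $z-z'\in R_I$. Thus $x-x'$ is within $2\rho+1$ of $R_I$. Since $E\cap R_I=E_0$, we get $\|x-x'\|\le\rho_1$, where $\rho_1$ does not depend on $R$.

Put $\rho_2=\binom n{d+1}(\rho_1+r)$ and $R=\max(\rho,2\rho_2+2r)$. Join two critical points when $\|x-x'\|\le r$. Each connected component has diameter at most $\rho_2$. Otherwise, stop a chain when it first moves farther than $\rho_2$ from its start. All its points are within $R$ of one another, so its $I$-critical points have diameter at most $\rho_1$ for each $I$. Its endpoints are then less than $\rho_2$ apart, a contradiction.

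Choose a point in each component. For critical $x$, let $\hat x$ be the chosen point of its component. For other $x$, let $\hat x=x$. Put $T^x=T_{g_{\hat x}}$.

Let $|x-x'|\le r$. If both points are critical, then $T^x=T^{x'}$. If, say, $x'$ is not critical, then $g_{\hat x}$ and $g_{x'}$ give the same signs on the window of $x'$, by (ii) for major $I$ and by (i) for minor $I$. In both cases the lifts of $T^x$ and $T^{x'}$ agree over $B(x,r)\cup B(x',r)$. They therefore glue to a tiling that agrees with $T^x$ on $B(x,r)$ for every $x$. ∎

## 3. Proof of Theorem D

We use the Whitney–Brudnyi theorem [Br]. A continuous function $f$ on a ball is within $C_{d,k}\sup|\Delta_h^kf|$ of a polynomial of degree less than $k$. Here $\Delta_hf(x)=f(x+h)-f(x)$, and the supremum is over differences taken inside the ball.

**Part 1.** Put $F=H\cap E^\perp$. We may assume $F\ne0$. Let $w(x)$ be the $F$-component of the point of the lift over $x$. This function is continuous, and $x+w(x)$ equals $g_x$ up to a fixed vector and an error at most $C$.

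Extend the quotient map $E\to E/L_I$ to a linear map $p_I$ on $\mathbb R^n$ that vanishes on $R_I$. Then $R_I=\ker p_I\cap\ker\ell_I$, so $\operatorname{dist}(v,R_I)\le C|p_Iv|+C|\ell_Iv|$. For large $r$, Lemma 1(b) gives
$$|\ell_I(w(x)-w(x'))|\le C+\frac Cr\,\bigl|p_I\bigl(x-x'+w(x)-w(x')\bigr)\bigr|.\tag{3}$$

Let $\Theta(\rho)$ be the supremum, over balls of radius $\rho$, of the uniform distance from $w$ to the affine maps. Lemma 1(a) gives $\Theta(\rho)\le C+C\rho/r$.

Let $\rho\ge r$, let $K$ be large, and write $\Theta=\Theta(K\rho)$. On a ball of radius $K\rho$, choose an affine map within $\Theta$ of $w$. Its linear part $M$ satisfies $|M|\le C/r$. The space
$$L_I'=\{h\in E:p_I(h+Mh)=0\}$$
has the same dimension as $L_I$ and is $O(1/r)$-close to it. By (3), inside the ball,
$$|\Delta_h\,\ell_I(w)|\le C(1+\Theta/r)\qquad(h\in L_I').\tag{4}$$

List the finitely many sets $\{I:\ell_I(a)\ne0\}$, for $a\in F\setminus\{0\}$, as $\mathcal J_1,\dots,\mathcal J_k$. By (P), for each $j$, every $h\in E$ is a sum of vectors of length at most $C|h|$ taken from the $L_I'$ with $I\in\mathcal J_j$. Use the $j$-th decomposition in the $j$-th factor of $\Delta_h^k$. Then $\Delta_h^kw$ is a sum of boundedly many translates of terms
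$$\Delta_{h_1}\cdots\Delta_{h_k}w,\qquad h_j\in L'_{I_j},\quad I_j\in\mathcal J_j.$$
The forms $\ell_{I_1},\dots,\ell_{I_k}$ have no common zero in $F\setminus\{0\}$, by the definition of the $\mathcal J_j$. Since differences commute, (4) bounds each of these forms on such a term.

Hence $|\Delta_h^kw|\le C(1+\Theta/r)$ on the concentric ball of radius $K\rho/C$. There $w$ is within $C(1+\Theta/r)$ of a polynomial of degree less than $k$. This polynomial is within $C(1+\Theta)$ of an affine map, so its second derivatives are at most $C(1+\Theta)/(K\rho)^2$. Taylor's formula on the ball of radius $\rho$ gives
$$\Theta(\rho)\le C+C\,(r^{-1}+K^{-2})\,\Theta(K\rho).$$

Choose $K$, and then $r$, so large that the coefficient of $\Theta(K\rho)$ is at most $1/(2K)$. Since $\Theta$ grows at most linearly, iteration gives $\Theta(\rho)\le2C$ for all $\rho\ge r$. By compactness, $w$ is within $2C$ of a single affine map. Its linear part $M$ satisfies $|M|\le C/r$.

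For this $M$ and $h\in L'_I$, apply (3) to large multiples of $h$. This gives $\ell_I(Mh)=0$, so $h+Mh\in R_I$. Thus the graph of $M$ belongs to $\Sigma(E)$.

**Part 2.** Suppose that (P) fails. Then there are $a\in F\setminus\{0\}$ and a nonzero form $\chi$ on $E$ such that, for each $I$, either $\ell_I(a)=0$ or $\chi(L_I)=0$. All the planes $\{x+s\chi(x)a:x\in E\}$, $s\in\mathbb R$, then lie in $\Sigma(E)$. Therefore:

> (∗) If (P) fails, then $\Sigma(E)$ contains planes arbitrarily close to $E$ that meet $E$ in dimension $d-1$.

An isolated $E$ thus satisfies (P), and Part 1 applies.

**Part 3.** We adapt the staircase of [BF3]. Take $a,\chi$ as above and $R,\delta$ from Lemma 2.

If $I$ is major and $\ell_I(a)\ne0$, then $L_I=\ker\chi$, because $d=2$. Regard $p_I$ as an extension of $\chi$. The map $(\ell_I,p_I)$ sends $\mathbb Z^n$ onto a lattice in $\mathbb R^2$ on which the first coordinate is injective. Consider the lattice points $z$ with $|\ell_I(z-g)|\le\delta'$. Their distinct values of $p_I(z-g)$ are separated by an amount that tends to infinity as $\delta'\to0$, uniformly in $g$.

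So we can fix $\delta'\le\delta$ with the following property. For every $g$, there are arbitrarily large $s$ at distance more than $CR$ from all these values, for all these $I$.

Start with $\gamma_0=\gamma-\pi\gamma$. Given $\gamma_k$, choose such an $s=s_{k+1}$ for $g=\gamma_k$. Choose a regular $\gamma_{k+1}=\gamma_k+\varepsilon_ka$ with $\delta'/2C\le\varepsilon_k\le\delta'/C$. Let the $s_k$ grow rapidly, with $s_0=-\infty$, and put $g_x=x+\gamma_k$ when $s_k\le\chi(x)<s_{k+1}$.

Lemma 2 applies. The deviation of the resulting tiling from $E$ is unbounded and sublinear, so the tiling is not planar. ∎

## 4. Encoding a germ

Let $y^*\in\mathbb R^N$, with $N\ge3$ and $y_1^*=1$, have $\mathbb Q$-independent coordinates in a number field $\mathbb K$. Put $W=\mathbb R^N\times\mathbb R^N$. For $u=(u^1,u^2)\in W$, write $u^3=-u^1-u^2$. For $y$ with $y_1=1$, put
$$D_y=\{(x_1y,x_2y):x_1,x_2\in\mathbb R\},\qquad D=D_{y^*}.$$
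The plane $D$ contains no nonzero rational vector, and no nonzero rational form vanishes on it.

A *bar* is a pair $(a,b)$ of independent integer forms on $W$ that are proportional on $D$. Thus $\lambda=b-\theta a$ vanishes on $D$ for some irrational $\theta$.

A *ratio* is a quotient of two independent integer linear forms in $y$. Consider finitely many equations $f/g=f'/g'$ between ratios, satisfied by $y^*$, with solution set $Y\subset\{y_1=1\}$. Associate with them:

* the *structural bars* $(u_1^e,u_j^e)$, for $2\le j\le N$ and $e=1,2,3$;
* for each equation, the bar $\bigl(g(u^1)+g'(u^2),\ f(u^1)+f'(u^2)\bigr)$.

The planes near $D$ on which all these pairs are proportional are exactly the $D_y$ with $y\in Y$ near $y^*$. Indeed, the structural bars give $u_j^e=y_j^eu_1^e$. The identity $\sum_eu^e=0$ forces $y_j^1=y_j^2=y_j^3$. The remaining bars express the equations.

**Lemma 3.** *From a Diophantine germ one can compute such a system $(Y,y^*)$ with the following properties near $y^*$.*

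1. *There is a continuous map $\zeta:Y\to Z$ with $\zeta^{-1}(\xi)=\{y^*\}$. Every sequence in $Z$ tending to $\xi$ eventually lifts to a sequence tending to $y^*$.*
2. *For each test $(t,\eta)$, each $k\in\{1,2\}$ and each $\omega\in\{1,2,\sqrt[3]2\}$, there is a* test block *of three coordinates of $y$ proportional to $(1/s_1,1/s_2,1/s_3)$, where*
$$s=(1,\ t,\ t+k+\omega\eta)$$
*is evaluated at $\zeta(y)$. Different test blocks are disjoint.*

*Proof.* We use an encoding in the manner of von Staudt and Mnëv, with extra care to keep the coordinates independent.

*Reduction to arithmetic operations.* By the finiteness theorem [BCR, Theorem 2.7.2], $Z=\bigcup_i\bigcap_j\{f_{ij}\ge0\}$ for finitely many polynomials $f_{ij}$. Such a description can be found by search, using Tarski's decision procedure. Add variables $w_{ij}$ and impose
$$w_{ij}^4=f_{ij}^2,\qquad \prod_i\sum_j(w_{ij}^2-f_{ij})=0.$$
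Add variables for the algebraic constants, constrained by their minimal polynomials, and for the quantities $t+k+\omega\eta$. Fix a base solution over $\xi$. Translate variables by integers, where needed, to make their base values positive.

Write each equation as an equality of nonzero polynomials with positive integer coefficients, and introduce variables for intermediate results. We obtain equations of the forms $x=1$, $x+v=z$ and $xv=z$. The base solution is positive and lies in a number field $\mathbb K_0$, and property 1 holds for this system.

*Reduction to ratios.* A *block* is a tuple of unknowns, taken up to scale, with $\mathbb Q$-independent base values. For now, each ratio is formed within one block. Suppose that $X_1,\dots,X_l$ are ratios and that $1,X_1,\dots,X_l$ are independent at the base. Then we may adjoin a block $(1:X_1:\dots:X_l)$, determined by $l$ equations between ratios.

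Choose $\alpha=\sqrt p$ and $\beta=\sqrt{p'}$ with $1,\alpha,\beta,\alpha\beta$ independent over $\mathbb K_0$. Start with blocks $(1:\alpha)$ and $(1:\beta)$, fixed by the equations $\alpha=p/\alpha$ and $\beta=p'/\beta$. For each variable $x$, take a block $(1:\dot x)$, where $\dot x$ represents $x+\alpha$.

The blocks $(1:\dot x:\beta)$ and $(1:\alpha:\dot x+\beta)$ make $\ddot x=x+\beta$ a ratio. The first two kinds of equations become
$$\dot x=1+\alpha,\qquad \dot x+\ddot v=\dot z+\beta.$$

If $U,U'$ are ratios with base values in $\mathbb K_0(\alpha)\setminus\mathbb K_0$ and $\mathbb K_0(\beta)\setminus\mathbb K_0$, the block $(1:U:1/U')$ makes $UU'$ a ratio. So $\dot x\ddot v$, $\beta\dot x$, $\alpha\ddot v$ and $\alpha\beta$ are ratios. At the base, the numbers $1,\dot x\ddot v,\beta\dot x,\alpha\ddot v$ are independent over $\mathbb K_0$, since their determinant in the basis $1,\alpha,\beta,\alpha\beta$ is $\pm xv$. Hence
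$$X=\dot x\ddot v-\beta\dot x-\alpha\ddot v=xv-\alpha\beta$$
is a ratio. Using the blocks $(1:X:\alpha)$ and $(1:\dot z:\alpha\beta)$, the equation $xv=z$ becomes $X+\alpha=\dot z-\alpha\beta$.

If $x$ has irrational base value, the block $(1:\dot x:\alpha)$ makes $x$ itself a ratio. We can therefore adjoin the test blocks. Their base values are independent because $t(\xi)$ has degree at least $3$.

Finally, concatenate all blocks after a new coordinate $y_1=1$. Fix the scale of the $i$-th block by requiring its first coordinate $v$ to satisfy $v/y_1=p_iy_1/v$. Choose the primes $p_i$ so that each $\sqrt{p_i}$ doubles the degree of the field constructed so far. The coordinates of $y^*$ are then independent. ∎

For each test block, number its coordinates by $j\in\mathbb Z/3$ and add the nine *test bars*
$$(u_{j+1}^e,\ u_{j+2}^e),\qquad j,e\in\{1,2,3\}.$$
They impose no new condition on $y$.

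For any bar $i$ and $y\in Y$ near $y^*$, let $\lambda_i^y=b_i-\theta_i(y)a_i$ be the form vanishing on $D_y$. For a test bar, $\theta_j(y)=s_{j+1}/s_{j+2}$. The nine forms
$$s_{j+2}\lambda^y_{j,e}=s_{j+2}u^e_{j+2}-s_{j+1}u^e_{j+1}\tag{5}$$
sum to zero over $j$ and over $e$. They span a space of dimension $4$, so these relations generate all their linear relations.

Fix algebraic *offsets* $\kappa_i$ as follows. They vanish for test bars. The others, together with $1$, are independent over $\mathbb K$.

Below, a property holds for *general* rational parameters if it holds on a nonempty Zariski-open set. All the properties used are decidable, so suitable parameters can be found by search.

**Lemma 4.** *Let $a\neq0$ be a rational form on $W$. For general rational forms $c,c'$, the restrictions of $a,c,c'$ to $D$ are pairwise independent, and the three coefficients of their linear relation are $\mathbb Q$-independent.*

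*Proof.* The coefficients are three $2\times2$ determinants. Expanding them in a basis of $\mathbb K$ shows that independence is an open condition, so one example suffices.

Restrictions of rational forms correspond to vectors in $V^2$, where $V$ is the $\mathbb Q$-span of the $y_j^*$. Say $a=(f,g)$ with $f\ne0$. For $c=(0,1)$ and $c'=(h,k)$, the determinants are $f$, $-h$ and $fk-gh$. Since $\dim V\ge3$, we can choose $h$, and then $k$, to make them independent. ∎

## 5. Two realizations

We construct a tiling in each class, together with an affine map $\varpi:\gamma+H\to W$, such that:

* **(M1)** The planes of $\Sigma(E)$ near $E$ form a continuous family $E_y$, with $y\in Y$ near $y^*$. The linear part of $\varpi$ maps $E_y$ onto $D_y$, and $\dim(E_y\cap E)=d-2$ for $y\ne y^*$.
* **(M2)** For each test bar $(a,b)$ there are a set $I$ and integer forms $\hat a,\hat b$ such that $\ell_I=\hat b-\theta\hat a$, $(\hat a,\hat b)(\mathbb Z^n)=\mathbb Z^2$, and $(\hat a,\hat b)=(a,b)\circ\varpi$ on $\gamma+H$.

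By (∗), (M1) implies (P). Together with Lemma 3, it also gives the last assertion of Theorem B.

### 5.1. Class (I)

For each bar choose a general integer form $c_i$. Let $\Phi:W\to\mathbb R^n$ be the injective map with one group of three coordinates
$$c_i,\quad c_i+a_i,\quad c_i+b_i$$
for each bar. Put $E=\Phi(D)$ and $E_y=\Phi(D_y)$. Then $H=\Phi(W)$ and $E_0=0$.

By Lemma 4, $E$ is nondegenerate and every triple other than a group is minor. For a group with coordinates $z_0,z_1,z_2$, put $\hat a_i=z_1-z_0$ and $\hat b_i=z_2-z_0$. Then $\ell_I=\hat b_i-\theta_i\hat a_i$ and $Q_I=\operatorname{span}(\hat a_i,\hat b_i)$. This proves (M1).

Choose an algebraic $\gamma_0$ with $\hat a_i(\gamma_0)=0$ and $\hat b_i(\gamma_0)=\kappa_i$. No $\ell_I$ is a multiple of a rational form, so none vanishes on $H$. We can thus choose an algebraic regular $\gamma\in\gamma_0+H$. Put $\varpi(\gamma_0+\Phi u)=u$. Then (M2) holds.

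### 5.2. Class (II)

A *cell* is a copy of $\mathbb R^3\times\mathbb R^3$ with the plane $D_{(1,\sqrt p,\sqrt{p'})}$. It carries the eight bars associated with the equations $y_2/y_1=py_1/y_2$ and $y_3/y_1=p'y_1/y_3$, and these bars determine its plane locally. We always use new primes, so that each square root doubles the degree of the field constructed so far.

By Lemma 4, each cell has a form
$$\nu=c_0+\tau_1c_1+\tau_2c_2$$
vanishing on its plane. Here the $c_j$ are integer forms, $c_1,c_2$ are coordinates on the plane, and $1,\tau_1,\tau_2$ are $\mathbb Q$-independent elements of the field of the cell.

Give each non-test bar of $W$ its own cell. The product of $W$ and these cells is the *main piece*. Let $m_0\ge4$ be the codimension in it of the product of their planes. Add $2m_0$ *spare* cells, each a piece by itself. Let $\widetilde W$ be the product of all pieces, and $\widetilde D$ the product of all planes. The set $\Gamma$ of rational points of $\widetilde W$ injects into $\widetilde F=\widetilde W/\widetilde D$, which has dimension $m=9m_0$.

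The *walls* are the following pairwise nonproportional forms:

* the forms $\lambda$ of the test bars and of the bars of all cells;
* for each non-test bar $(a,b)$ of $W$, the form $\lambda+\nu$, where $\nu$ belongs to its own cell.

The smallest rational space containing $\lambda+\nu$ is spanned by $a,\ b+c_0,\ c_1,\ c_2$, and these forms have rank $3$ on $\widetilde D$. Consequently, for each wall $\ell$, the space $U_\ell=\Gamma\cap\ker\ell$ has codimension at most $4$ in $\Gamma$ and spans the hyperplane $\ker\ell$ of $\widetilde F$. Each wall is supported on one piece.

Call a family in $\Gamma$ *exact* if it is independent in $\widetilde F$ and its real span there meets $\Gamma$ only in its rational span.

**Lemma 5.** *Let $\ell_1,\dots,\ell_{m-1}$ be walls, not all equal. Then general vectors $v_k\in U_{\ell_k}$ form an exact family.*

*Proof.* Exactness says that the $\mathbb Q$-linear map $f\mapsto\det_{\widetilde F}(v_1,\dots,v_{m-1},f)$ on $\Gamma$ has the largest possible rank, $\dim\Gamma-m+1$. This is an open condition, so one example suffices.

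Split the spare cells into two halves. One half, $\mathcal A$, supports at most half of the $\ell_k$. Choose $4m_0-1$ indices whose walls are not supported on $\mathcal A$, leaving two different walls among the other indices. For the chosen indices we may use any rational vectors of $\mathcal A$.

For the other $m-4m_0$ indices, choose $f_k\in U_{\ell_k}$ forming a basis of the part of $\widetilde F$ outside $\mathcal A$. This is possible by Rado's theorem: subspaces have independent representatives if any $j$ of them span at least $j$ dimensions. Here each has codimension at most one, and together they span. By multilinearity of the determinant, each $f_k$ can be taken in a single piece.

In each cell of $\mathcal A$, a rational basis of $\{c_0=c_1=c_2=0\}$ is an exact triple. Start with this triple in one cell. Attach the other pieces one at a time, beginning with those of $\mathcal A$. At each stage the vectors chosen will be exact and will span a hyperplane $\ker\ell$ in the attached part of $\widetilde F$. The form $\ell$ will be defined over the field $\mathbb K_{\rm old}$ of the attached pieces.

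To attach a piece, take a rational basis $(f_k)$ of its part of $\widetilde F$ and add vectors $f_k-g_k$, with $g_k$ rational in the pieces already attached.

* For a cell of $\mathcal A$, take its exact triple with $g_1=g_2=g_3=0$, and a fourth basis vector with $\ell(g_4)\ne0$.
* For any other piece, take the $f_k$ chosen above, with $g_k\in U_{\ell_k}$ such that the $\ell(g_k)$ are $\mathbb Q$-independent.

The second choice is possible. Once $\mathcal A$ is attached, the values of $\ell$ on rational points have $\mathbb Q$-dimension at least $2m_0+1\ge m_0+4$, and a piece needs at most $m_0$ vectors.

Extend $\ell$ by $\ell(f_k)=\ell(g_k)$. Suppose $\ell(f+g)=0$, with $f$ rational in the new piece and $g$ rational in the old ones. In $\widetilde F$, write $f=\sum x_kf_k$, with the $x_k$ in the field of the new piece. Then $\sum x_k\ell(g_k)\in\mathbb K_{\rm old}$. The two fields are linearly disjoint, so $x_k\in\mathbb Q$ whenever $g_k\ne0$. The remaining $x_k$ are rational by exactness of the triple. Subtracting $\sum x_k(f_k-g_k)$ reduces exactness to the previous stage. ∎

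For each wall $\ell$, take a *group* of $m-1$ general integer vectors in $U_\ell$. Add a general basis of the integer lattice of $\widetilde W$. This is possible because our conditions are invariant under rescaling, and the integer points of $SL$ are Zariski dense.

Let $\Psi:\mathbb R^n\to\widetilde W$ send the $e_j$ to all these vectors, and put $E=\Psi^{-1}(\widetilde D)$. This slope is generic, and $E_0=\ker\Psi$. By Rado's theorem, any $m$ of the vectors form a basis of $\widetilde F$, so $E$ is nondegenerate.

If the complement of $I$ is the group of a wall $\ell$, then $\ell_I=\ell\circ\Psi$. Every other $I$ is minor by Lemma 5, since an unconstrained vector can be specialized into any $U_\ell$.

Take any algebraic regular $\gamma$, and let $\varpi$ be the $W$-component of $\Psi$. Then (M2) holds.

For (M1), let $E'\in\Sigma(E)$ be near $E$. The forms supported on the sets $I$ that vanish on $E'$ lie in the $Q_I$, so they vanish on $E_0$. Hence $E'=\Psi^{-1}(D')$ for a subspace $D'$ near $\widetilde D$.

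The bars of each cell force $D'$ to project onto the plane of that cell. The walls of the structural bars of $W$ then give, on $D'$,
$$u_j^e=y_j^eu_1^e+\varphi_j^e,$$
where $\varphi_j^e$ is a form on the plane of that bar's own cell. These cells are distinct, so summing over $e$ gives $\varphi_j^e=0$ and $y_j^1=y_j^2=y_j^3$.

Thus $D'$ is the product of $D_y$ and the planes of the cells. The remaining walls say exactly that $y\in Y$. Conversely, every such product gives an element of $\Sigma(E)$. This proves (M1).

## 6. Proof of Theorem B

### 6.1. Absence of weak local rules gives an escape

Suppose there are no weak local rules. By Theorem D, for each large $r$ there is an $r$-legal tiling of slope $E_y$, with $0<|y-y^*|\le C/r$. Put $u_x=\varpi(g_x)$, with $g_x$ from Lemma 1. The set $\{u_x\}$ is within Hausdorff distance $C$ of an affine plane $\bar u+D_y$.

Fix a test block. Write $\theta_j=\theta_j(y)$ and $\theta_j^*=\theta_j(y^*)$, and put $\beta_{j,e}=\lambda^y_{j,e}(\bar u)$.

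*Step 1: the signs are those of an exact digital line.* A similar three-direction rigidity appears in [AHI].

Let $(a,b)$ be the test bar $(j,e)$. By Lemma 1(c) and (M2), the sign of $B-\theta_j^*A-\lambda_{j,e}(u_x)$ is independent of $x$, provided $(A,B)\in\mathbb Z^2$ is within $r/C$ of $(a,b)(u_x)$. After enlarging $C$, for $|A-a(u_x)|\le r/C$ put
$$h_{j,e}(A)=\lceil\theta_j^*A+\lambda_{j,e}(u_x)\rceil=\theta_jA+\beta_{j,e}+O(1).$$
This is the value of $B$ at which the sign changes. It is therefore independent of $x$, and it is defined for every $A\in\mathbb Z$.

If $A_1+A_2+A_3=0$, a single $x$ serves for the three values $h_{j,e}(A_e)$. They are the ceilings of three nonintegers with sum zero. So the bounded functions $f_e(A)=h_{j,e}(A)-\theta_jA-\beta_{j,e}$ satisfy
$$1\le f_1(A)+f_2(A')+f_3(-A-A')\le2.$$
Apply a translation-invariant mean in $A'$. This gives a constant $c_j=\beta_{j,1}+O(1)$ such that
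$$c_j\le h_{j,1}(A)-\theta_jA\le c_j+1\qquad\text{for all }A.$$
Consequently, for $A$ in the range above and $B\ne\theta_jA+c_j$,
$$\operatorname{sign}\bigl(B-\theta_j^*A-\lambda_{j,1}(u_x)\bigr)=\operatorname{sign}(B-\theta_jA-c_j).\tag{6}$$

*Step 2: a prism without lattice points.* This is a quantitative use of a broken coincidence in the sense of [BF2].

Put $o=\pm M(-k,-1,1)$, where $M$ is a positive integer. Then $o\cdot s(y^*)=0$ and $o\cdot s(y)=\pm M\omega\eta$. For $z\in\mathbb R^3$, set
$$\psi_j(z)=s_{j+2}\,(z_{j+2}+o_{j+2}-\theta_jz_{j+1}-c_j).$$
The sum of the $\psi_j$ is the constant $\Delta=o\cdot s-\sum_js_{j+2}c_j$. Choose the sign of $o$ so that $|\Delta|\ge M|\eta|$.

The set where all three $\psi_j$ have the sign of $\Delta$ is an open triangular prism with direction $v=(1/s_1,1/s_2,1/s_3)$. It contains a cylinder of radius $M|\eta|/C$. It lies within $CM$ of the line of direction $v$ through the block coordinates of $\bar u^1$.

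Take $M=\lfloor r/C\rfloor$ with $C$ large, so that (6) applies at every point of the prism for a suitable $x$. If the prism contained a lattice point $z$, the three numbers
$$s_{j+2}(y^*)\,\bigl(z_{j+2}+o_{j+2}-\theta_j^*z_{j+1}-\lambda_{j,1}(u_x)\bigr)$$
would have the same strict sign. But their sum is $o\cdot s(y^*)=0$.

Thus $\mathbb Z^3+\mathbb Rv$ misses a ball of radius $r|\eta|/C$. Its closure is $\{z:h\cdot z\in\mathbb Z\text{ for all }h\in\Lambda\}$, where $\Lambda=\mathbb Z^3\cap v^\perp$. Hence $\Lambda\ne0$. By the transference theorem, the covering radius of the dual of $\Lambda$ is at most a constant divided by the shortest length in $\Lambda$. So there is $h\in\mathbb Z^3\setminus\{0\}$ with
$$h_1+\frac{h_2}t+\frac{h_3}{t+k+\omega\eta}=0,\qquad |h|\le\frac C{r|\eta|}.\tag{7}$$

*Step 3: rationality.* Suppose that $h_3\neq0$ in all six blocks of a test. Put $t_\omega=t+\omega\eta$. The three numbers $1$, $1/(t_\omega+1)$ and $1/(t_\omega+2)$ lie in $\mathbb Q+\mathbb Q/t$, so they are rationally dependent. Hence each $t_\omega$ has degree at most $2$. Then
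$$\frac{t_{\sqrt[3]2}-t_1}{t_2-t_1}=\sqrt[3]2-1$$
lies in a field whose degree is a power of $2$, which is impossible.

So $h_3=0$ in some block. By (7), $t$ is rational and $\operatorname{den}(t)|\eta|\le C/r$. As $r\to\infty$, the points $\zeta(y)$ form an escape.

### 6.2. An escape excludes weak local rules

Lift the escape to a sequence $y_m\to y^*$. For each bar $i$ and each $(A,B)\in\mathbb Z^2$, put
$$\phi^y_{i,A,B}(u)=B-\theta_i(y)A-\kappa_i-\lambda_i^y(u).$$
For $y=y_m$, these functions are constant on each translate of $D_{y_m}$.

Choose a translate $\Pi_m$ on which none of them vanishes, as follows. In each test block put $q=\operatorname{den}(t)$, and choose $u_1^e-tu_2^e$ very close to $1/(3q)$ for $e=1,2$. For $e=3$ it is then very close to $-2/(3q)$. Thus the test bars with $j=3$ satisfy
$$|s_2\,\phi^{y_m}|\ge 1/(4q)\quad\text{on }\Pi_m.\tag{8}$$

**Lemma 6.** *Given $R',\delta'>0$, the following holds for large $m$. For each $u\in\Pi_m$ there is $u'\in W$ with $|u'-u|\le\delta'$ and*
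$$\operatorname{sign}\phi^{y^*}_{i,A,B}(u')=\operatorname{sign}\phi^{y_m}_{i,A,B}(u)$$
*for all $i$ and all $(A,B)$ within $R'$ of $(a_i,b_i)(u)$.*

*Proof.* Take a sequence of counterexamples $u$. Translate by lattice vectors and pass to a subsequence. We may assume that $u\to u_\infty$, and that the finite list of functions and their required signs are constant.

Only the functions vanishing at $(y^*,u_\infty)$ matter. There is at most one for each bar, since $\theta_i$ is irrational. Their required signs cannot be realized arbitrarily near $u_\infty$. By Gordan's theorem of the alternative, there is a nonzero relation $\sum\mu_i\lambda_i=0$ among them in which each nonzero $\mu_i$ has the required sign.

Take such a relation with minimal support. Its support is a minimal dependent set, so we may take $\mu_i\in\mathbb K$. Evaluating at $u_\infty$ gives $\sum\mu_i\kappa_i\in\mathbb K$. Hence only test bars occur, and by minimality they belong to one block.

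Normalize the forms as in (5). The relation can then be taken with rational coefficients $\mu_{j,e}$, and it holds for all $y$. Therefore
$$\sum\mu_{j,e}\,s_{j+2}\,\phi^y_{j,e}=w\cdot s(y)$$
for a fixed $w\in\mathbb Q^3$ with $w\cdot s(y^*)=0$. Since $t(\xi)$ is irrational, $w$ is a multiple of $(-k,-1,1)$. So the sum is $O(|\eta|)$. Along our sequence, all its terms are positive.

If a bar with $j=3$ occurs, (8) contradicts $q\eta\to0$. Otherwise the minimal relation consists of the three bars with a single value of $j$. Then $s_j$ does not appear, so $w_j=0$ and hence $w=0$. This contradicts positivity. ∎

Now fix $r$, take $R,\delta$ from Lemma 2, and let $R'$ be a large multiple of $R$.

*Class (I).* The plane $\gamma_0+\Phi(\Pi_m)$ is a graph over $E$ whose gradient tends to zero. Let $\gamma_0+\Phi(u)$ be its point over $x$. Take $g_x=\gamma_0+\Phi(u')$, perturbed to be regular and translated along $E$ to lie over $x$.

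For small $\delta'$ and large $m$, condition (i) of Lemma 2 holds. Condition (ii) holds because $\ell_I(z-g_x)=\phi^{y^*}_{i,\hat a_i(z),\hat b_i(z)}(u')$, and the signs in Lemma 6 do not depend on $u\in\Pi_m$. We obtain an $r$-legal tiling of slope $E_{y_m}\ne E$.

*Class (II).* In each cell, fix a translate of its plane that avoids all lattice translates of its walls. Let $\widetilde\Pi_m$ be the product of $\Pi_m$ and these affine planes. The *window* of $\tilde u\in\widetilde\Pi_m$ is the set of lattice points within $R'$ of it.

Replace the $W$-component $u$ of $\tilde u$ by $u'$, and call the result $\tilde u'$. For the walls of test bars and of cells, the sign of $\ell(z-\tilde u')$ on the window depends only on $z$. We now arrange the same for each wall $\ell=\lambda+\nu$, by moving only the component in its own cell.

The quantity
$$S(z)=(\lambda^{y_m}+\nu)(z-\tilde u)$$
is independent of $\tilde u\in\widetilde\Pi_m$. It depends only on the *label* $(a,b+c_0,c_1,c_2)(z)\in\mathbb Z^4$. Fix $\varepsilon$ small in terms of $R'$ and $\delta$. For small $\delta'$ and large $m$,
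$$|\ell(z-\tilde u')-S(z)|<\varepsilon\quad\text{on the window of }\tilde u.$$

Call a label *critical* if $|S|\le\varepsilon$. Distinct labels in one window have values of $\ell$ separated by a constant depending only on $R'$. So if a window contains a critical label, all its other labels have $|S|>4\varepsilon$.

A label determines the cell component of every window containing it up to $CR'$, because $c_1,c_2$ are coordinates on the plane of the cell. For each critical label, choose a vector $w$ in the cell such that:

* $|\nu(w)|=3\varepsilon$ and $|w|\le C(R')\varepsilon$;
* moving the affine plane of the cell by $w$ changes no sign of a cell wall on these windows.

Such a vector exists. After a lattice translation, we have a point of the unit cube lying in a chamber of one fixed finite hyperplane arrangement. Each chamber contains a ball of fixed radius at bounded distance. Move along a segment towards a point of that ball where $\nu$ differs from its current value by a fixed amount.

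Whenever the window of $\tilde u$ contains a critical label, add its vector $w$ to $\tilde u'$. The resulting sign at $z$ is $-\operatorname{sign}\nu(w)$ for a critical label, and $\operatorname{sign}S(z)$ otherwise. It depends only on $z$.

Different walls use different cells, so the adjustments do not interfere. Pull back by $\Psi$, perturb to regular points, and apply Lemma 2 as before. This gives an $r$-legal tiling of slope $E_{y_m}\neq E$, and Theorem B is proved. ∎

## 7. Proof of Theorem A

Let $\mathcal D$ be a recursively enumerable set of positive integers. We compute a germ that has an escape exactly when $\mathcal D$ is infinite. Finiteness of $\mathcal D$ is $\Sigma_2^0$-complete, so Theorem A then follows from Theorem B.

By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], one can compute a system of equations
$$n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l\tag{9}$$
with two properties. Every integer solution has $n_1\in\mathcal D$, and every element of $\mathcal D$ is the $n_1$ of a positive solution. Positivity is arranged by writing the other unknowns as differences and moving negative terms across.

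We use heights on a rank one elliptic curve to simulate multiplication, an idea taken from [GPV]. The curve $Y^2=X^3-2$ has group of rational points $\mathbb ZG$, with $G=(3,5)$. Write $X(Q)=N(Q)/d(Q)>1$ in lowest terms. We use three standard facts (see [Si]):

* $\log N(bG)=hb^2+O(1)$ for some $h>0$;
* $\gcd(d(aG),d(bG))=d(\gcd(a,b)G)$;
* the positive multiples of $G$ are dense in the real curve.

### 7.1. A system that tolerates errors in heights

We define a closed semialgebraic set $\Omega$. Its variables include a real $S\ge1$ and finitely many *marked vectors* in $[1,\infty)^2$. A point of $\Omega$ is *nearly integral* if each marked vector $\mu$ satisfies $\Lambda\mu\in\mathbb Z^2$ for some real $\Lambda\in(0,S^4]$.

To *measure* a positive quantity $\rho$, introduce marked vectors $(\tilde N,\tilde d)$ and $(k,k')$ satisfying
$$\tilde N=\rho\,\tilde d,\qquad \tilde Nk'-\tilde dk=1.$$
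At a nearly integral point, $\rho$ is rational, and $\tilde N,\tilde d$ are within a factor $S^4$ of its numerator and denominator. Indeed, the least multipliers $\Lambda$ of the two vectors are at most $S^4$, and their product is a positive integer. If $\rho$ is rational, both vectors can be chosen integral.

The other variables are affine real points $P$ and $Q_i$ of the curve, one $Q_i$ for each unknown in (9). The sums appearing below are also required to be affine. Measure $X$ and $|Y|$ for all these points, and write $\tilde N(Q),\tilde d(Q)$ for the measurement of $X(Q)$. Also measure each $X(P)+X(Q_i)$. Impose the following conditions.

1. $X(P)\le4$ and $\tilde N(P)\ge S^{200}$.
2. The measured denominator of $X(P)+X(Q_i)$ is at most $\tilde d(Q_i)$.
3. $Q_i=P$ for each equation $n_i=1$, and $Q_i+Q_j=Q_l$ for each equation $n_i+n_j=n_l$.
4. For each equation $n_in_j=n_l$,
$$\tilde N(P)^{-1}\le\frac{\tilde N(Q_i+Q_j)\,\tilde N(Q_l)\,\tilde N(P)}{\tilde N(Q_l+P)\,\tilde N(Q_i)\,\tilde N(Q_j)}\le\tilde N(P).$$
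5. $\tilde N(Q_1+G)\ge\tilde N(Q_1)\,\tilde N(P)$.

**Lemma 7.** *If $\mathcal D$ is infinite, $\Omega$ has points with integral marked vectors and arbitrarily large $S$. If $\Omega$ has nearly integral points with arbitrarily large $S$, then $\mathcal D$ is infinite.*

*Proof.* Suppose $P=aG$ and $Q_i=n_iP$, and put $L=ha^2$. With true numerators, the logarithm of the quotient in condition 4 is
$$2L(n_in_j-n_l)+O(1).\tag{10}$$

If $\mathcal D$ is infinite, choose a large $a$ with $X(aG)\le4$, and a positive solution of (9) with $n_1\ge a$. Use exact measurements and $S=N(P)^{1/200}$. Condition 2 holds because $d(P)$ divides $d(Q_i)$. Conditions 4 and 5 follow from (10) and the height formula.

Conversely, take a nearly integral point with $S$ large. Then $P=aG$ and $Q_i=b_iG$ for integers $a,b_i$. Put $L=ha^2$. By condition 1, $|a|$ is large, and the logarithm of every measurement has error at most $4\log S\le L/49+O(1)$.

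Suppose $a\nmid b_i$. Then $\gcd(a,b_i)\le|a|/2$, so $g=\gcd(d(P),d(Q_i))$ satisfies $\log g\le L/4+O(1)$. Since $d(P)\ge N(P)/4$,
$$\operatorname{den}\bigl(X(P)+X(Q_i)\bigr)\ge\frac{d(P)\,d(Q_i)}{g^2}\ge d(Q_i)\,e^{L/2-O(1)}.$$
This contradicts condition 2. So $b_i=n_ia$ with $n_i\in\mathbb Z$.

Condition 3 gives the linear equations of (9). Condition 4 and (10) give
$$2L\,|n_in_j-n_l|\le L+7L/49+O(1)<2L,$$
so the multiplicative equations hold too. Thus $n_1\in\mathcal D$. Condition 5 gives $h(2n_1a+1)\ge L-3L/49-O(1)$, so $n_1\ge|a|/3$. Hence $\mathcal D$ is infinite. ∎

### 7.2. The germ

Let $\alpha=\sqrt[3]2$. Add real variables $p,q,p',q'$ subject to
$$q,q'\ge1,\qquad pq'-p'q=1,\qquad \frac{p'}{q'}\le\alpha\le\frac pq,\qquad q\le q'^3,\qquad q'\le q^3.$$
Require all variables of $\Omega$ to be at most $q$ in absolute value.

Let $\mu=(\mu_1,\mu_2)$ range over the marked vectors and the three vectors $e=(1,0)$, $f=(0,1)$, $g=(1,1)$. Put
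$$q_\mu=\mu_1q+\mu_2q',\qquad t_\mu=\frac{\mu_1p+\mu_2p'}{q_\mu},\qquad \eta_\mu=\frac1{Sq_\mu}.$$
Let $Z$ consist of all resulting tuples $(t_\mu,\eta_\mu)_\mu$ and the point $\xi=(\alpha,0)_\mu$. The tests are the pairs $(t_\mu,\eta_\mu)$.

The parameters with $q$ at most a given bound form a compact set. As $q\to\infty$, the tuples tend uniformly to $\xi$. So $Z$ is compact and semialgebraic, and we have a Diophantine germ.

If $\mathcal D$ is infinite, take the integral points of Lemma 7. For each one, take sufficiently late consecutive convergents of $\alpha$. Liouville's inequality gives the required bounds between $q$ and $q'$. Then $\operatorname{den}(t_\mu)\eta_\mu\le1/S\to0$, so there is an escape.

Conversely, given an escape, choose parameters for each of its points and write $\operatorname{den}(t_\mu)=\Lambda_\mu q_\mu$. Then $\Lambda_\mu/S\to0$. The vectors $\Lambda_\mu(\mu_1p+\mu_2p',q_\mu)$ are integral. Taking determinants gives
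$$\Lambda_\mu\Lambda_{\mu'}\det(\mu,\mu')\in\mathbb Z\qquad\text{for all }\mu,\mu'.$$
In particular $\Lambda_e\Lambda_f\ge1$, so $S\to\infty$.

For a marked vector $\mu$, put $\Lambda=\Lambda_\mu\Lambda_e\Lambda_f\Lambda_g$. Eventually $\Lambda\le S^4$, and
$$\Lambda\mu_1=(\Lambda_\mu\Lambda_f\mu_1)(\Lambda_e\Lambda_g)\in\mathbb Z,\qquad \Lambda\mu_2=(\Lambda_\mu\Lambda_e\mu_2)(\Lambda_f\Lambda_g)\in\mathbb Z.$$
The corresponding points of $\Omega$ are therefore nearly integral, and $\mathcal D$ is infinite by Lemma 7. ∎
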